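\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{{\sc Theorem}}[section]
\newtheorem{cor}[theorem]{{\sc Corollary}}
\newtheorem{lemma}[theorem]{{\sc Lemma}}
\newtheorem{prop}[theorem]{{\sc Proposition}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{{\sc Remark}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\U}{\mathcal{U}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\rho}{\varrho}

\begin{document}
\title[A short proof of the quantitative de Jong theorems]
{A short proof of the quantitative\\ de Jong theorems in any dimension}
\author{Claude}
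\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the univariate and multivariate normal approximation
bounds of D\"obler and Peccati for degenerate, non-symmetric $U$-statistics.
The combinatorial core of the known proof, an analysis of quadruples of index
sets, is replaced by one sum of squares and one triangle inequality on the
disjoint union of the underlying sample spaces. No assumption is added, and
the combinatorial constant in the Wasserstein bound for order $d$ becomes
explicit: $\kappa_d=d\binom{2d}{d}$.
\end{abstract}

\maketitle

\section{Introduction, framework and main results}

\subsection{Overview}
By a theorem of de Jong \cite{dJ90}, normalized degenerate $U$-statistics of a
fixed order are asymptotically Gaussian if their fourth moments tend to $3$
and the largest influence of a single variable tends to $0$. D\"obler and
Peccati \cite[Theorems 1.3 and 1.6]{DP17} turned this into an error bound, for
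random variables and for random vectors. The purpose of this note is to give
a short proof of both bounds.

The difficulty is to show that the top Hoeffding component of the square of
the statistic has variance at least $2$, up to an error controlled by the
influences. In \cite{DP17} this variance is expanded over quadruples of index
sets. The bifold quadruples are treated by de Jong's method. The resulting
error is sorted into equivalence classes of ``shadows'' and bounded case by
case (Propositions 2.8, 2.9, 3.5, 3.6 and Section 4 there; for vectors the last
step is only outlined). A product formula for Hoeffding decompositions then
links the outcome to Stein's method.

\medskip

Two groups of later papers bear on the present one.

\begin{enumerate}
\item[(a)] The Berry--Esseen bound of \cite{D23} and the conditional version in
\cite{DV24} still rest on these combinatorial estimates. The recent paper
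\cite{D26} develops the carr\'e du champ operator on product spaces and extends
the theorem to infinitely many variables. We know of no earlier proof of the
general bounds that dispenses with the quadruples.

\item[(b)] Short proofs exist for special chaoses. They use the spectral method
of Ledoux \cite{Led12} and Azmoodeh, Campese and Poly \cite{ACP14}, which was
carried to the Poisson space in \cite{DP18,DVZ18} and to two-valued variables by
D\"obler and Krokowski \cite{DK19} and Zheng \cite{Zhe19}. Zheng's proof for
Rademacher chaos \cite[Lemma 3.1 and Section 3.1]{Zhe19} is the closest to
ours, and we follow its general plan.
\end{enumerate}

\medskip

Our argument has two parts.

\begin{enumerate}
\item[(1)] The new part is the proof of Proposition \ref{key}. We glue all the
kernels of a non-symmetric statistic into one symmetric function on the
disjoint union of the sample spaces. The top component of a product is then a
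symmetrized tensor product with its diagonal blocks removed. The whole tensor
is large because its cross terms are integrals of squares, and the diagonal
blocks are small by the triangle inequality. So the tensor argument known for
two-valued variables works for arbitrary kernels, and no quadruple has to be
classified.

\item[(2)] The rest is Stein's method in spectral form, which needs no product
formula. We prove it in full. The only result we quote is the classical bound
on the solution of the one-dimensional Stein equation.
\end{enumerate}

The ingredients of (1) have a history. The positivity of the cross terms is
the contraction computation of Nualart and Peccati \cite{NP05}, and is a form
of Bombieri's inequality \cite{BBEM90}. Symmetric kernels on a union of
intervals, one interval for each variable, are used for other bounds by
Privault and Serafin \cite{PS22}.

\subsection{Main results, I: one dimension}
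Let $X=(X_1,\dots,X_n)$ have independent coordinates, $X_j$ having law $\mu_j$
on a measurable space $E_j$, and put $[n]=\{1,\dots,n\}$. Let $\E_j$ denote
integration over $X_j$ alone. The $\E_j$ are commuting orthogonal projections
on the square-integrable functions of $X$. Hence every such function has the
orthogonal \textit{Hoeffding decomposition}
\begin{equation}\label{hoeff}
F=\sum_{J\subseteq[n]}F_J,\qquad
F_J=\prod_{j\in J}(I-\E_j)\prod_{j\notin J}\E_j\,F .
\end{equation}
The component $F_J$ depends only on $(X_j)_{j\in J}$, satisfies $\E_jF_J=0$ for
$j\in J$, and lies in $L^4$ if $F$ does. Put $Q_mF=\sum_{|J|=m}F_J$. One calls
$F$ a \textit{degenerate $U$-statistic of order $p\geq1$} if $F=Q_pF$. We write
$\U_p$ for the set of such statistics with $F\in L^4$ and $\E[F^2]=1$. For
$F\in\U_p$ let
\[
\rho(F)^2=\max_{j\in[n]}\sum_{J\ni j}\E[F_J^2],\qquad
\kappa_p=p\binom{2p}{p},
\]
\[
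b(F)=\Bigl(2\bigl(\E[F^4]-3\bigr)+3\kappa_p\rho(F)^2\Bigr)^{1/2}.
\]
All radicands in this section are nonnegative, by Proposition \ref{key}. As
usual, $d_{\rm Wass}(W,Z)$ is the supremum of $|\E h(W)-\E h(Z)|$ over
$1$-Lipschitz functions $h$.

\begin{theorem}\label{one}
Let $W\in\U_d$, $\rho=\rho(W)$ and $Z\sim N(0,1)$. Then
\begin{align*}
d_{\rm Wass}(W,Z)
&\leq\sqrt{\frac2\pi}\Bigl(\E[W^4]-3+\kappa_d\rho^2\Bigr)^{1/2}
+\frac1{\sqrt2}\Bigl(2\bigl(\E[W^4]-3\bigr)+3\kappa_d\rho^2\Bigr)^{1/2}\\
&\leq\Bigl(\sqrt{\frac2\pi}+1\Bigr)\sqrt{\bigl|\E[W^4]-3\bigr|}
+\sqrt{\kappa_d}\Bigl(\sqrt{\frac2\pi}+\sqrt{\frac32}\Bigr)\rho .
\end{align*}
\end{theorem}

\begin{remark}
This is \cite[Theorem 1.3]{DP17}, with $1/\sqrt2$ in place of the larger factor
$2\sqrt2/3$. There $\kappa_d$ is defined by a sum over classes of shadows, and
$\kappa_2=17$; here $\kappa_2=12$.
\end{remark}

\subsection{Main results, II: any dimension}
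For $F\in\U_p$ and $G\in\U_q$ define
\begin{align*}
\chi(F,G)&=\E[F^2G^2]-1-2\E[FG]^2,\\
\epsilon(F,G)&=\chi(F,G)+\binom{p+q}{p}\min\bigl(p\rho(G)^2,\,q\rho(F)^2\bigr).
\end{align*}
Thus $\chi$ is a joint fourth cumulant, and
$\epsilon(F,F)=\E[F^4]-3+\kappa_p\rho(F)^2$.

Let $W=(W(1),\dots,W(r))^T$ with $W(i)\in\U_{p_i}$ and $p_1\leq\dots\leq p_r$.
Let $\V$ be its covariance matrix, let $Z\sim N_r(0,\V)$, and set
\[
A=\sum_{i,k=1}^r\epsilon\bigl(W(i),W(k)\bigr),\qquad
B=\sum_{i=1}^r\frac{p_i}{p_1}\,b\bigl(W(i)\bigr).
\]
For $h:\R^r\to\R$, let $M_k(h)$ be the Lipschitz constant of $D^{k-1}h$ with
respect to the Euclidean norm $|\cdot|$ and the operator norm. Let
$\tilde M_2(h)$ be the supremum of the Hilbert--Schmidt norm of $\Hess h$, so
that $\tilde M_2(h)\leq\sqrt r\,M_2(h)$.

\begin{theorem}\label{multi}
The following bounds hold whenever the seminorms of $h$ in them are finite.
\begin{enumerate}[{\normalfont(i)}]
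\item For $h\in C^3(\R^r)$,
\[
|\E h(W)-\E h(Z)|\leq\frac12\tilde M_2(h)\sqrt A+\frac{\sqrt{2r}}{12}M_3(h)B .
\]
\item If $\V$ is invertible, then for $h\in C^2(\R^r)$,
\[
|\E h(W)-\E h(Z)|\leq\|\V^{-1/2}\|_{\rm op}
\Bigl(\sqrt{\frac2\pi}\,M_1(h)\sqrt A+\frac{\sqrt{\pi r}}{6}M_2(h)B\Bigr).
\]
\end{enumerate}
Moreover, the mixed moments of components of different orders can be removed
from $A$: for $F\in\U_p$ and $G\in\U_q$ with $p<q$,
\begin{equation}\label{mixed}
\chi(F,G)\leq\bigl(\E[F^4]-1\bigr)^{1/2}
\bigl(\E[G^4]-3+\kappa_q\rho(G)^2\bigr)^{1/2}.
\end{equation}
\end{theorem}

\begin{remark}\label{compare}
Theorem \ref{multi} contains \cite[Theorem 1.6]{DP17}. The bounds proved there
are (i) and (ii) with $\sqrt{2r}/9$ in place of $\sqrt{2r}/12$ and
$\sqrt{A^*}/(2p_1)$ in place of $\sqrt A$, where
$A^*=\sum_{i,k}(p_i+p_k)^2a_{ik}$. The number $a_{ik}=a_{ki}$ is the sum of
\begin{itemize}
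\item $\chi(W(i),W(k))$ if $p_i=p_k$, or its bound \eqref{mixed}, with
$\kappa_q$ written as $2q+C_q$, if $p_i<p_k$;
\item $C_{i,k}\max\bigl(\rho(W(i))^2,\rho(W(k))^2\bigr)$ and further
nonnegative terms.
\end{itemize}
Choose $C_q=\kappa_q-2q$ and $C_{i,k}=\min(p_i,p_k)\binom{p_i+p_k}{p_i}$. Then
$\epsilon(W(i),W(k))\leq a_{ik}$, and so $\sqrt A\leq\sqrt{A^*}/(2p_1)$.

In the arXiv version of \cite{DP17}, the statement displays $A^*/p_1^2$ where
the proof has $A^*$. This is a misprint, since with the extra factor the
statement is false (Remark \ref{misprint}).
\end{remark}

The qualitative result \cite[Theorem 1.7]{DP17} follows at once.

\begin{cor}
Let $W_m$, $m\geq1$, be vectors as above, with fixed orders $p_1,\dots,p_r$ and
with covariance matrices tending to $\Sigma$. Suppose that $\rho(W_m(i))\to0$
and $\E[W_m(i)^4]\to3$ for all $i$, and that
$\E[W_m(i)^2W_m(k)^2]\to1+2\Sigma_{ik}^2$ whenever $p_i=p_k$. Then $W_m$
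converges in law to $N_r(0,\Sigma)$.
\end{cor}

Indeed, $B\to0$, and $A\to0$ by \eqref{mixed}, so one can apply (i) to smooth
compactly supported functions.

Section \ref{sone} treats one dimension and Section \ref{smulti} treats
vectors. Two deferred proofs are in Section \ref{stech}. The complete proof of
Theorem \ref{one} consists of Sections \ref{sone} and \ref{skey}.

\section{Proof of the one-dimensional theorem}\label{sone}

\subsection{Exchangeable pairs and products}
The influences enter only through the following estimate, which is proved in
Section \ref{skey}.

\begin{prop}\label{key}
Let $F\in\U_p$ and $G\in\U_q$. Then $Q_m(FG)=0$ unless $|p-q|\leq m\leq p+q$,
and
\[
\sum_{0<m<p+q}\E\bigl[(Q_m(FG))^2\bigr]\leq\epsilon(F,G).
\]
\end{prop}

As in \cite{DP17}, we resample one coordinate. Let $Y$ be an independent copy
of $X$. For a function $H$ of $X$, let $H^{(j)}$ be its value when $X_j$ is
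replaced by $Y_j$, and put $\Delta_jH=H^{(j)}-H$. For $H\in L^2$,
\begin{equation}\label{gen}
\sum_j\E[\Delta_jH\mid X]=\sum_j(\E_j-I)H=-\sum_m m\,Q_mH .
\end{equation}
Exchanging $X_j$ and $Y_j$ preserves the joint law, so
$\E[\Delta_jF\,\Delta_jH]=-2\E[H\Delta_jF]$. Therefore, for $F\in\U_p$ and
$H\in L^{4/3}$,
\begin{equation}\label{ibp}
\E[FH]=\frac1{2p}\sum_j\E[\Delta_jF\,\Delta_jH].
\end{equation}
For $F\in\U_p$ and $G\in\U_q$, the identity
$\Delta_jF\,\Delta_jG=\Delta_j(FG)-F\Delta_jG-G\Delta_jF$ and \eqref{gen} give
\begin{equation}\label{tau}
\tau(F,G):=\frac1{2p}\sum_j\E[\Delta_jF\,\Delta_jG\mid X]
=\sum_m\frac{p+q-m}{2p}\,Q_m(FG).
\end{equation}

\begin{lemma}\label{mom}
For $F\in\U_p$ and $G\in\U_q$ we have $\E[\tau(F,G)]=\E[FG]$ and
\begin{gather}
\Var\bigl(\tau(F,G)\bigr)\leq\Cov\bigl(FG,\tau(F,G)\bigr)\leq\epsilon(F,G),
\label{var}\\
\sum_j\E|\Delta_jF|^4\leq4p\,b(F)^2,\qquad
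\sum_j\E|\Delta_jF|^3\leq2\sqrt2\,p\,b(F).\label{inc}
\end{gather}
\end{lemma}

\begin{proof}
The mean is read off from \eqref{tau}, since $\E[FG]=0$ unless $p=q$. For
$|p-q|\leq m\leq p+q$ the coefficients in \eqref{tau} lie in $[0,1]$, and the
last one is $0$. So \eqref{var} follows from orthogonality and Proposition
\ref{key}.

Next take $H=F^3$ in \eqref{ibp} and use
$y^3-x^3=\frac32(x^2+y^2)(y-x)-\frac12(y-x)^3$. By exchangeability the terms
with $x^2$ and $y^2$ contribute equally, so
\[
\frac1{4p}\sum_j\E|\Delta_jF|^4=3\E[F^2\tau(F,F)]-\E[F^4]
\leq3+3\epsilon(F,F)-\E[F^4]=b(F)^2 .
\]
Finally, $\sum_j\E|\Delta_jF|^2=2p$ by \eqref{ibp}, and the Cauchy--Schwarz
inequality gives the bound on third moments.
\end{proof}

We shall combine exchangeability with the trapezoidal rule, a symmetrization
that goes back to Stein \cite{Ste86}. If $\psi:\R^r\to\R^r$ has an
$L$-Lipschitz differential, then
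\begin{equation}\label{trap}
\Bigl|\psi(y)-\psi(x)-\tfrac12\bigl(D\psi(x)+D\psi(y)\bigr)(y-x)\Bigr|
\leq\frac L4|y-x|^2 .
\end{equation}
Indeed, the vector on the left is $\int_0^1(\frac12-t)\gamma''(t)\,dt$, where
$\gamma(t)=\psi(x+t(y-x))$.

\subsection{Proof of Theorem \ref{one}}
Let $h$ be $1$-Lipschitz. The equation $\psi'(x)-x\psi(x)=h(x)-\E h(Z)$ has a
solution such that $|\psi'|\leq\sqrt{2/\pi}$ and $\psi'$ is $2$-Lipschitz
\cite[Lemma 2.4]{CGS11}. Take $F=W$ and $H=\psi(W)$ in \eqref{ibp}, and apply
\eqref{trap} with $x=W$ and $y=W^{(j)}$. The two endpoints again contribute
equally. With $\tau=\tau(W,W)$, we get from \eqref{inc} that
\[
\bigl|\E[W\psi(W)]-\E[\tau\,\psi'(W)]\bigr|
\leq\frac1{4d}\sum_j\E|\Delta_jW|^3\leq\frac{b(W)}{\sqrt2}.
\]
Since $\E\tau=1$, it follows from \eqref{var} that
\[
|\E h(W)-\E h(Z)|\leq\sqrt{\frac2\pi}\,\E|1-\tau|+\frac{b(W)}{\sqrt2}
\leq\sqrt{\frac2\pi}\,\epsilon(W,W)^{1/2}+\frac{b(W)}{\sqrt2}.
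\]
This is the first inequality. The second follows from the subadditivity of the
square root.\qed

\section{Proof of the multidimensional theorem}\label{smulti}

\subsection{Exchangeable pairs for vectors}
Let $\tau$ now be the matrix with entries $\tau_{ik}=\tau(W(i),W(k))$. By Lemma
\ref{mom}, $\E\tau=\V$ and
\[
\sigma^2:=\sum_{i,k}\Var(\tau_{ik})\leq A .
\]
Matrices are paired by the Hilbert--Schmidt inner product.

\begin{lemma}\label{stein}
If $\phi\in C^2(\R^r)$ and $\tilde M_2(\phi)$, $M_3(\phi)$ are finite, then
\[
\bigl|\E\bigl[\langle W,\nabla\phi(W)\rangle-\langle\V,\Hess\phi(W)\rangle\bigr]\bigr|
\leq\sigma\tilde M_2(\phi)+\frac{\sqrt{2r}}4\,B\,M_3(\phi).
\]
\end{lemma}

\begin{proof}
Let $P=\diag(p_1,\dots,p_r)$. By \eqref{ibp},
\[
\E\langle W,\nabla\phi(W)\rangle=\frac12\sum_j
\E\bigl\langle P^{-1}\Delta_jW,\nabla\phi(W^{(j)})-\nabla\phi(W)\bigr\rangle .
\]
By \eqref{trap} and exchangeability, this differs from
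$\E\langle\tau,\Hess\phi(W)\rangle$ by at most
\[
\frac{M_3(\phi)}{8p_1}\sum_j\E|\Delta_jW|^3
\leq\frac{\sqrt r\,M_3(\phi)}{8p_1}\sum_{i,j}\E|\Delta_jW(i)|^3
\leq\frac{\sqrt{2r}}4\,B\,M_3(\phi),
\]
where we used \eqref{inc}. Replacing $\tau$ by $\V$ costs at most
$\sigma\tilde M_2(\phi)$.
\end{proof}

\subsection{Proof of Theorem \ref{multi}}
We begin with \eqref{mixed}. If $p<q$, then $\chi(F,G)=\E[(F^2-1)G^2]$, and
$F^2-1$ has components only of orders $0<m\leq2p<2q$. Now apply the
Cauchy--Schwarz inequality, and Proposition \ref{key} to $G^2$.

For (i) and (ii) we use the standard Gaussian interpolation (compare
\cite{Mec09}). For $0<t<1$ put $s=\sqrt{1-t^2}$ and $h_t(x)=\E h(tx+sZ)$. In
both cases $h$ has a bounded Hessian, and Gaussian integration by parts gives
$t\,\partial_th_t(x)=\langle x,\nabla h_t(x)\rangle-\langle\V,\Hess h_t(x)\rangle$.
Hence, by Lemma \ref{stein},
\begin{equation}\label{interp}
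|\E h(W)-\E h(Z)|\leq\int_0^1
\Bigl(\sigma\tilde M_2(h_t)+\frac{\sqrt{2r}}4\,B\,M_3(h_t)\Bigr)\frac{dt}t .
\end{equation}
Since $\tilde M_2(h_t)\leq t^2\tilde M_2(h)$ and $M_3(h_t)\leq t^3M_3(h)$, this
proves (i).

For (ii) let $\lambda=\|\V^{-1/2}\|_{\rm op}$. Note that $\lambda\geq1$, because
$\V$ has trace $r$. For a bounded continuous function $u$, differentiation of
the Gaussian density gives
\[
\nabla_x\,\E u(tx+sZ)=\frac ts\,\E\bigl[u(tx+sZ)\,\V^{-1}Z\bigr].
\]
We have $\E|C\V^{-1}Z|\leq\lambda$ for matrices $C$ of Hilbert--Schmidt norm
$1$, and $\E|\langle w,\V^{-1}Z\rangle|\leq\lambda\sqrt{2/\pi}$ for unit vectors
$w$. Taking for $u$ the first and second derivatives of $h$, we obtain
\[
\tilde M_2(h_t)\leq\frac{t^2}s\,\lambda M_1(h),\qquad
M_3(h_t)\leq\frac{t^3}s\sqrt{\frac2\pi}\,\lambda M_2(h).
\]
Fix $s_0\in[0,1]$. Insert these bounds in \eqref{interp}, except that for
$s<s_0$ use $\tilde M_2(h_t)\leq t^2\lambda\sqrt r\,M_2(h)$. As $t\,dt=-s\,ds$
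and $\int_0^1t^2s^{-1}dt=\pi/4$, the result is
\begin{equation}\label{split}
|\E h(W)-\E h(Z)|\leq\lambda(1-s_0)\,\sigma M_1(h)
+\lambda\Bigl(\frac{s_0^2}2\,\sigma+\frac{\sqrt\pi}8B\Bigr)\sqrt r\,M_2(h).
\end{equation}
For $s_0=0$ this is already (ii), with the numerical factors $1$ and $1/8$ in
place of $\sqrt{2/\pi}$ and $1/6$. The next lemma, proved in Section
\ref{sconst}, serves only to match the factors in \cite{DP17}.

\begin{lemma}\label{const}
We have $\sigma^2\leq\frac12A+\frac34B^2$.
\end{lemma}

If $\sigma>2B$, the lemma gives $\sigma^2\leq\frac8{13}A\leq\frac2\pi A$, and
(ii) follows from \eqref{split} with $s_0=0$. If $\sigma\leq2B$, it follows
with $s_0=\frac14$, because $\frac34\leq\sqrt{2/\pi}$ and
$\frac1{16}+\frac{\sqrt\pi}8\leq\frac{\sqrt\pi}6$.\qed

\section{Proofs of two technical results}\label{stech}

\subsection{Proof of Proposition \ref{key}}\label{skey}
The operator $\E_j$ annihilates $F_JG_K$ if $j$ lies in exactly one of $J$ and
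$K$, and fixes it if $j$ lies in neither. By \eqref{hoeff}, $(F_JG_K)_M=0$ unless
$J\triangle K\subseteq M\subseteq J\cup K$. This proves the first claim, and
shows that
\[
T:=Q_{p+q}(FG)=\sum_{J\cap K=\emptyset}F_JG_K .
\]
From now on let $m=p+q$ and $v=\E[FG]$, and put
\[
\theta:=\sum_{J\cap K\neq\emptyset}\E[F_J^2]\,\E[G_K^2]
\leq\sum_J\E[F_J^2]\sum_{j\in J}\sum_{K\ni j}\E[G_K^2]\leq p\rho(G)^2 .
\]
By symmetry, also $\theta\leq q\rho(F)^2$. The sum to be bounded equals
$\E[F^2G^2]-v^2-\E[T^2]$, so it suffices to prove that
\begin{equation}\label{top}
\E[T^2]\geq1+v^2-\binom mp\theta .
\end{equation}

\smallskip\noindent\textit{One kernel.}
Let $(E,\mu)$ be the disjoint union of the spaces $(E_j,\mu_j)$, a measure space
of total mass $n$. Norms and inner products below refer to powers of $\mu$. The
space $E^p$ is partitioned into the blocks $E_{j_1}\times\dots\times E_{j_p}$.
Call a block \textit{diagonal} if two of its indices coincide. Define a
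symmetric function $f$ on $E^p$ by $f=0$ on the diagonal blocks, and by
\[
f(X_{j_1},\dots,X_{j_p})=F_{\{j_1,\dots,j_p\}}
\]
on the others. Define $g$ on $E^q$ from $G$ in the same way. Each $p$-set
corresponds to $p!$ blocks. Hence $\|f\|^2=p!$ and $\|g\|^2=q!$, and
$\langle f,g\rangle=p!\,v$ if $p=q$.

For $x\in E^m$ and a $p$-subset $S$ of $[m]$, write $x_S=(x_a)_{a\in S}$ and set
\[
u_S(x)=f(x_S)\,g(x_{[m]\setminus S}),\qquad u=\sum_{|S|=p}u_S .
\]
If $M=\{j_1,\dots,j_m\}$ has $m$ elements, then $u(X_{j_1},\dots,X_{j_m})$ is the
sum of $F_JG_{M\setminus J}$ over the $p$-subsets $J$ of $M$, which is $T_M$.
Thus, if $D$ is the union of the diagonal blocks of $E^m$,
\begin{equation}\label{pyth}
m!\,\E[T^2]=\|u\|^2-\|u1_D\|^2 .
\end{equation}

\smallskip\noindent\textit{The whole tensor is large.}
Given $S$ and $S'$, let $y,z,w,w'$ be the groups of coordinates indexed by
$S\cap S'$, $[m]\setminus(S\cup S')$, $S\setminus S'$ and $S'\setminus S$. The
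last two groups have the same size. By symmetry of $f$ and $g$, and Fubini's
theorem,
\begin{align*}
\langle u_S,u_{S'}\rangle
&=\int f(y,w)\,g(z,w')\,f(y,w')\,g(z,w)\,dw\,dw'\,dy\,dz\\
&=\int\Bigl(\int f(y,w)\,g(z,w)\,dw\Bigr)^2dy\,dz\ \geq\ 0 .
\end{align*}
For $S'=S$ this equals $p!\,q!$. If $p=q$ and $S'=[m]\setminus S$, it equals
$p!\,q!\,v^2$. Keep only these terms, and recall that $v=0$ if $p\neq q$. This
gives
\[
\|u\|^2\geq\binom mp\,p!\,q!\,(1+v^2)=m!\,(1+v^2).
\]

\smallskip\noindent\textit{The diagonal part is small.}
The function $u_S$ vanishes on a block unless the indices in the positions $S$
form a $p$-set $J$ and the other indices form a $q$-set $K$. Each pair $(J,K)$
gives $p!\,q!$ blocks. On each of them $u_S^2$ has integral
$\E[F_J^2]\,\E[G_K^2]$, and they are diagonal exactly when
$J\cap K\neq\emptyset$. So $\|u_S1_D\|^2=p!\,q!\,\theta$, and by the triangle
inequality
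\[
\|u1_D\|^2\leq\binom mp^2p!\,q!\,\theta=m!\,\binom mp\theta .
\]
Inserting the last two bounds in \eqref{pyth} proves \eqref{top}.\qed

\subsection{Proof of Lemma \ref{const}}\label{sconst}
Let $F=W(i)$ and $G=W(k)$ have orders $p\leq q$. Take $H=FG^2$ in \eqref{ibp},
and use the polarized form of the cubic identity from Lemma \ref{mom}:
\[
\Delta_j(FG^2)=\tfrac12\bigl(G^2+(G^{(j)})^2\bigr)\Delta_jF
+\bigl(FG+F^{(j)}G^{(j)}\bigr)\Delta_jG-\tfrac12\Delta_jF\,(\Delta_jG)^2 .
\]
By exchangeability, and after subtracting means, this yields
\[
2\Cov\bigl(FG,\tau(F,G)\bigr)=\chi(F,G)-\Cov\bigl(G^2,\tau(F,F)\bigr)
+\frac1{4p}\sum_j\E\bigl[(\Delta_jF)^2(\Delta_jG)^2\bigr].
\]
The variable $\tau(F,F)-1$ has components only of orders $0<m<2p\leq2q$. By
Proposition \ref{key} and \eqref{var}, the covariance on the right therefore has
absolute value at most $(\epsilon(F,F)\epsilon(G,G))^{1/2}\leq\frac12b(F)b(G)$.
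By \eqref{inc}, the last term is at most $\sqrt{q/p}\,b(F)b(G)$. Since
$1\leq\sqrt{q/p}\leq pq/p_1^2$, it follows from \eqref{var} that
\[
\Var(\tau_{ik})\leq\frac12\epsilon(F,G)+\frac34\,\frac{pq}{p_1^2}\,b(F)b(G).
\]
The same bound holds for $\tau_{ki}=(p/q)\tau_{ik}$. Sum over $i$ and $k$.\qed

\begin{remark}\label{misprint}
Here is the example announced in Remark \ref{compare}; no proof above depends
on it. For $a\leq N$ let $\eta_a$ and $\eta_a'$ be products of $p$ and of $2p$
independent symmetric signs, no sign being used twice. For $0<\delta<1$ put
\[
W(1)=\frac1{\sqrt N}\sum_a\eta_a,\qquad
W(2)=\sqrt{\frac{1-\delta^2}N}\sum_a\eta'_a
+\delta\binom N2^{-1/2}\sum_{a<c}\eta_a\eta_c .
\]
The orders are $p$ and $2p$, and $\V=I$. As $N\to\infty$ the influences vanish,
and $W$ converges, in law and with all moments, to
$\bigl(Z_1,\sqrt{1-\delta^2}Z_2+\delta(Z_1^2-1)/\sqrt2\bigr)$. The components of
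the limit have fourth cumulants $0$ and $12\delta^4$. For
$h(x)=\cos x_1\sin x_2$, the limit of $|\E h(W)-\E h(Z)|$ does not depend on $p$
and equals $\delta/(e\sqrt2)+O(\delta^2)$. If the bound held with $A^*/p_1^2$ in
place of $A^*$, then letting $N\to\infty$ and then $p\to\infty$ would show that
this limit is $O(\delta^2)$, a contradiction.
\end{remark}

\end{document}
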